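\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\dn}[1]{\frac{\partial #1}{\partial\nu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The perfect conductivity problem by truncation]
{A short proof of the gradient estimates \\ for the perfect conductivity problem \\ with arbitrary vanishing orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The electric field between two nearly touching perfect conductors can be very large. Sherman-Weinkove, extending work of Bao-Li-Yin, found its optimal rate of growth when the gap closes with arbitrary vanishing orders. We give a short proof of their upper bound by testing the equation against the solution itself, truncated at the potentials of the two conductors. The argument uses a single coordinate box and needs no condition on the topology of the conductors.

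We also give a new proof that the bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain. Consider two smooth domains $D_1,D_2$ whose closures lie in $\Omega$ and are separated by a small distance $\ve$, and put $\tO=\Omega\setminus(\overline D_1\cup\overline D_2)$. Given $\varphi\in C^\infty(\partial\Omega)$, the \emph{perfect conductivity problem} asks for a function $u\in C(\overline\Omega)$ and constants $C_1,C_2$ with
\begin{equation}\label{pde}
\begin{aligned}
&\Delta u=0 &&\text{in }\tO,\\
&u=C_\ell &&\text{on }\overline D_\ell,\quad \ell=1,2,\\
&\int_{\partial D_\ell}\dn u=0 &&\text{for }\ell=1,2,\\
&u=\varphi &&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Throughout, $\nu$ is the outward unit normal of $D_\ell$ or of $\Omega$, and boundary derivatives are taken from within $\tO$. There is a unique solution (see the appendix of \cite{BLY}), and its restriction to $\tO$ is smooth up to the boundary. Physically, $u$ is the electric potential around two uncharged conductors, and one wants to know how large the field $\nabla u$ can become as $\ve\to0$.

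For disks in the plane, Ammari-Kang-Lim \cite{AKL} and Ammari-Kang-Lee-Lee-Lim \cite{AKLLL} showed that the rate is $\ve^{-1/2}$, and Yun \cite{Yun} treated more general planar shapes. Bao-Li-Yin \cite{BLY} found the rate in all dimensions for a single gap of height comparable to $\ve+|x'|^{2\alpha}$, where $x'=(x_1,\dots,x_{n-1})$. Sherman-Weinkove \cite{SW} then allowed a different vanishing order, possibly infinite, in each direction, as well as narrow regions spread over several coordinate boxes. The survey \cite{DY} describes many further developments.

The main difficulty is to bound $|C_1-C_2|$. The proofs in \cite{BLY,SW} express $u$ through three auxiliary harmonic functions, solve a linear system for $C_1,C_2$, and estimate its determinant. This requires lower bounds on certain fluxes, which \cite{SW} obtains from a topological hypothesis by compactness and unique continuation. Another method, developed for the $p$-Laplacian by Gorb-Novikov \cite{GN}, Ciraolo-Sciammetta \cite{CS}, Dong-Yang-Zhu \cite{DYZ} and Dong-Xu \cite{DX}, balances the flux across the gap against the flux elsewhere. It gives finer information for particular shapes, and it relies on pointwise asymptotics for $\nabla u$ in the gap.

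In this paper we show that, for the upper bound of \cite{SW}, one integration by parts can take the place of these arguments.

\bigskip
{\bf Statement of the main results.} \ We use the setting of \cite{SW}, with its hypotheses listed separately. The letters $C,c$ stand for positive constants independent of $\ve$, not always the same ones.

\begin{enumerate}
\item[(a)] The domains $D_\ell=D_\ell^\ve$, for $0\le\ve\le\ve_0\le 1/2$, lie in a fixed compact set $K\subset\Omega$ and vary smoothly: $\partial D^\ve_\ell$ is the image of an embedding $F_\ell(\cdot,\ve)$ of $\partial D_\ell^0$, where $F_\ell$ is smooth and $F_\ell(\cdot,0)$ is the identity. Moreover $\dist(D_1,D_2)\ge c\ve$.

\item[(b)] We are given fixed boxes $U_1,\dots,U_k$, each equal to $(-r,r)^n$ after a rigid motion. In the coordinates of $U_i$, with $Q_r=(-r,r)^{n-1}$,
\[
U_i\cap\tO=\{(x',x_n) : x'\in Q_r,\ f_i(x')<x_n<g_i(x')\}.
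\]
The graphs of $f_i$ and $g_i$ are, in some order, $\partial D_1\cap U_i$ and $\partial D_2\cap U_i$. They satisfy $|\nabla f_i|,|\nabla g_i|\le C$ and
\begin{equation}\label{gap}
c\,(\ve+P_i)\le g_i-f_i\le C(\ve+P_i),\qquad P_i(x'):=\sum_{j=1}^{n-1}|x_j|^{2\alpha^i_j}.
\end{equation}
The \emph{vanishing orders} $\alpha^i_j$ belong to $(0,\infty]$, and terms with $\alpha^i_j=\infty$ are omitted from $P_i$.

\item[(c)] The concentric boxes of half the size cover $\tO\setminus V$, where $V\subset\tO$ is an open set such that each point of $\partial V$ is on the boundary of a ball in $V$ of a fixed radius $c_0$.

\item[$(*)$] Each of $\partial D^0_1$, $\partial D_2^0$ can be joined to $\partial\Omega$ by a path avoiding the closure of the other domain.
\end{enumerate}
With the convention $1/\infty=0$, let
\[
\gamma_i:=\sum_{j=1}^{n-1}\frac1{2\alpha^i_j},\qquad \gamma:=\min_{1\le i\le k}\gamma_i .
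\]
The main result is \cite[Theorem 1.1]{SW}, with the hypotheses (c) and $(*)$ removed.

\begin{theorem}\label{main}
Assume \textup{(a)} and \textup{(b)}. For each smooth $\varphi$ there is a constant $C$ such that, for all $\ve\in(0,\ve_0]$, the solution of \eqref{pde} satisfies
\[
\sup_{\tO}|\nabla u|\le
\begin{cases}
C\ve^{-\gamma}, &\text{if }\gamma<1,\\
C(\ve|\log\ve|)^{-1}, &\text{if }\gamma=1,\\
C\ve^{-1}, &\text{if }\gamma>1.
\end{cases}
\]
\end{theorem}

We also recover the companion result \cite[Theorem 1.2]{SW}.

\begin{theorem}\label{optimal}
Assume \textup{(a)}, \textup{(b)}, \textup{(c)} and $(*)$. There are a smooth function $\varphi$ and a constant $c>0$ such that, for all sufficiently small $\ve>0$, the solution of \eqref{pde} satisfies
\[
\sup_{\tO}|\nabla u|\ge
\begin{cases}
c\,\ve^{-\gamma}, &\text{if }\gamma<1,\\
c\,(\ve|\log\ve|)^{-1}, &\text{if }\gamma=1,\\
c\,\ve^{-1}, &\text{if }\gamma>1.
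\end{cases}
\]
\end{theorem}

The idea behind Theorem \ref{main} is as follows. Write $\delta=|C_1-C_2|$. A function which changes by $\delta$ across the gap has Dirichlet energy at least $\delta^2I$, where $I=\int_{Q_r}(g_i-f_i)^{-1}$. Since $u$ has bounded energy, $\delta\le CI^{-1/2}$, which is too weak. However, the truncation of $u$ at the levels $C_1$ and $C_2$ still changes by $\delta$ across the gap, and its energy is at most $C\delta$. This gives the sharp bound $\delta\le CI^{-1}$.

The individual tools are well known. Reducing the problem to a bound for $\delta$ and estimating energy along vertical segments both go back to \cite{BLY}. In \cite{DYZ,DX} the latter estimate is applied to the solution itself, to show that the two potentials agree in the limit. Radial barriers are classical, and were used for this problem in \cite{GN,CS}. The fact that the energy of a truncation is at most a multiple of its height is a standard device for equations with measure data (see for example \cite{BG}). Our contribution is to apply it between the levels $C_1$ and $C_2$, a step we have not seen in the literature on this problem.

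The paper is arranged as follows. Section \ref{prelim} reduces the gradient estimate to a bound for $\delta$, and Section \ref{proofmain} proves that bound. These two sections contain the entire proof of Theorem \ref{main}. Section \ref{proofopt} proves Theorem \ref{optimal}, and Section \ref{examples} gives two examples.

\section{Preliminaries}\label{prelim}

Set $\delta=|C_1-C_2|$ and $d=\dist(K,\partial\Omega)$. If $\psi$ is Lipschitz on $\overline\Omega$ and constant on each $D_\ell$, then Green's formula and the third line of \eqref{pde} give
\begin{equation}\label{green}
\int_{\tO}\nabla u\cdot\nabla\psi=\int_{\partial\Omega}\psi\,\dn u .
\end{equation}
Our only other tool is the usual barrier on the exterior of a ball.

\begin{lemma}\label{barrier}
Let $B$ be a ball of radius $R$ disjoint from $\tO$, and let $p\in\partial B\cap\partial\tO$. Suppose that $w$ is harmonic in $\tO$, is $C^1$ up to the boundary, and satisfies $|w|\le A\dist(\cdot,B)$ on $\partial\tO$. Then
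\[
|w(x)|\le CA|x-p|\ \text{ for }x\in\tO,\qquad |\nabla w(p)|\le CA,
\]
where $C$ depends only on $n$, $R$ and $\diam\Omega$.
\end{lemma}

\begin{proof}
Let $z$ be the center of $B$ and $b(x)=R^{-n}-|x-z|^{-n}$, so that $\Delta b=-2n|x-z|^{-n-2}<0$. On the closure of $\tO$ we have $R\le|x-z|\le R+\diam\Omega$, and hence $b(x)$ is comparable to $|x-z|-R=\dist(x,B)$. Thus $|w|\le CAb$ on $\partial\tO$, and so in $\tO$ by the maximum principle. Both conclusions follow since $\dist(x,B)\le|x-p|$.
\end{proof}

\begin{lemma}\label{reduce}
We have $|\nabla u|\le C$ on $\partial\Omega$, and $|\nabla u|\le C(1+\delta/\ve)$ on $\tO$.
\end{lemma}

\begin{proof}
Let $M=\max|\varphi|$. For $\psi=\max\{\pm u-M,0\}$, which vanishes on $\partial\Omega$, \eqref{green} reads $\int_\Omega|\nabla\psi|^2=0$. Hence $|u|\le M$.

By (a) and compactness, there is a radius $R$ independent of $\ve$ such that each $p\in\partial\tO$ is on the boundary of a ball $B$ of radius $R$ contained in $D_1$, $D_2$ or $\mathbb R^n\setminus\overline\Omega$. We apply Lemma \ref{barrier} with this ball.

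If $p\in\partial\Omega$, take $w=u-H$, where $H\in C^\infty(\overline\Omega)$ is the harmonic extension of $\varphi$, which does not depend on $\ve$. Then $w=0$ on $\partial\Omega$ and $|w|\le2M$, so $A=2M/d$ is admissible and $|\nabla u(p)|\le C$.

If $p\in\partial D_\ell$, take $w=u-C_\ell$. Then $|w|$ is $0$ on $\partial D_\ell$, is $\delta$ on the other conductor, and is at most $2M$ on $\partial\Omega$. So $A=\delta/(c\ve)+2M/d$ is admissible and $|\nabla u(p)|\le C(1+\delta/\ve)$.

Since $|\nabla u|^2$ is subharmonic, this bound passes from $\partial\tO$ to $\tO$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The following lemma is the key step.

\begin{lemma}\label{key}
For each box $U_i$,
\[
\delta\int_{Q_r}\frac{dx'}{g_i-f_i}\le\int_{\partial\Omega}\left|\dn u\right| .
\]
\end{lemma}

\begin{proof}
We may assume that $C_1>C_2$. Define
\[
\psi=\min\{\max\{u-C_2,0\},\delta\}.
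\]
Then $0\le\psi\le\delta$, with $\psi=\delta$ on $D_1$ and $\psi=0$ on $D_2$. Also $\nabla u\cdot\nabla\psi=|\nabla\psi|^2$ almost everywhere. On each vertical segment across the gap, the Cauchy-Schwarz inequality gives $\delta^2\le(g_i-f_i)\int_{f_i}^{g_i}|\partial_{x_n}\psi|^2\,dx_n$. Dividing by $g_i-f_i$, integrating in $x'$ and using \eqref{green}, we obtain
\[
\delta^2\int_{Q_r}\frac{dx'}{g_i-f_i}
\le\int_{\tO}|\nabla\psi|^2
=\int_{\partial\Omega}\psi\,\dn u
\le\delta\int_{\partial\Omega}\left|\dn u\right| . \qedhere
\]
\end{proof}

To treat the three cases of the theorem together, define
\[
\Lambda:=\int_\ve^1t^{\gamma-2}\,dt .
\]
This is comparable to $\ve^{\gamma-1}$, $|\log\ve|$ or $1$ according as $\gamma<1$, $\gamma=1$ or $\gamma>1$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $m_i(t)$ be the measure of $\{x'\in Q_r: P_i(x')<t\}$. By Fubini's theorem,
\begin{equation}\label{layer}
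\int_{Q_r}\frac{dx'}{\ve+P_i}=\int_0^\infty\frac{m_i(t)}{(\ve+t)^2}\,dt .
\end{equation}
We have $P_i(x')<t$ as soon as $|x_j|<(t/n)^{1/(2\alpha^i_j)}$ for every $j$ with $\alpha_j^i<\infty$. Therefore $m_i(t)\ge ct^{\gamma_i}$ for $0<t\le1$. Choosing $i$ with $\gamma_i=\gamma$ and keeping only the range $\ve\le t\le1$, we see that \eqref{layer} is at least $c\Lambda$.

Now \eqref{gap}, Lemma \ref{key} and the first bound of Lemma \ref{reduce} give $\delta\le C/\Lambda$. Since $\ve\Lambda\le1$, the second bound of Lemma \ref{reduce} gives $|\nabla u|\le C/(\ve\Lambda)$, as required.
\end{proof}

\section{Optimality of the bounds}\label{proofopt}

We now assume (c) and $(*)$ as well, and look for $\varphi$ such that $\delta\ge c/\Lambda$. For $s\in[0,1]$, let $h_s$ be the harmonic function on $\tO$ with
\[
h_s=s\ \text{ on }\partial D_1,\qquad h_s=s-1\ \text{ on }\partial D_2,\qquad h_s=0\ \text{ on }\partial\Omega .
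\]
We will compute $\delta$ by pairing $u$ with a function $h_s$ of zero total flux, adapting a device of Yun \cite{Yun}. This requires two lemmas, whose constants are independent of $s$. In the first, distance functions replace the patching argument of \cite{SW}.

\begin{lemma}\label{energy}
We have $\int_{\tO}|\nabla h_s|^2\le C\Lambda$.
\end{lemma}

\begin{proof}
Let $d_\ell=\dist(\cdot,D_\ell)$ and $\rho=d_1+d_2$, and fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $K$. The Lipschitz function $\eta\,(s-d_1/\rho)$ has the same boundary values as $h_s$, and $|\nabla(d_1/\rho)|\le1/\rho$. By Dirichlet's principle,
\[
\int_{\tO}|\nabla h_s|^2\le C+C\int_{\tO}\rho^{-2}.
\]

We claim that every $x\in\tO$ with $\rho(x)<\min\{c_0,r/4\}$ lies in a box $U_i$ for which
\begin{equation}\label{claim}
g_i(x')-f_i(x')\le C\rho(x).
\end{equation}
Let $q\in\partial D_2$ be nearest to $x$, and let $p\in\partial D_1$ be nearest to $q$. Then $|x-q|$ and $|q-p|$ are at most $\rho(x)$, and $q$ lies on the outward normal ray of $D_1$ at $p$. If $p$ were in $\partial V$, the ball given by (c) would be externally tangent to $D_1$ at $p$. It would then contain $q$, which is impossible since $q\notin V$. Hence $p\notin\overline V$, so $p$ is a limit of points of $\tO\setminus V$ and lies in the closure of one of the half-sized boxes. The corresponding box $U_i$ contains $x$, $p$ and $q$, with $p$ and $q$ on different graphs. Thus
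\[
g_i(x')-f_i(x')\le|p_n-q_n|+C|x'-p'|+C|x'-q'|\le C\rho(x),
\]
which proves the claim.

If $P_i(x')<t$ then $|x_j|<t^{1/(2\alpha^i_j)}$ whenever $\alpha^i_j<\infty$. So $m_i(t)\le C\min\{1,t^\gamma\}$ for all $i$. From \eqref{claim}, \eqref{gap} and \eqref{layer},
\[
\int_{\tO}\rho^{-2}\le C+C\sum_{i=1}^k\int_{Q_r}\frac{dx'}{g_i-f_i}
\le C+C\int_0^\infty\frac{\min\{1,t^\gamma\}}{(\ve+t)^2}\,dt .
\]
Splitting at $t=\ve$ and $t=1$ bounds the last integral by $\ve^{\gamma-1}+\Lambda+1$. The lemma follows, since $\ve^{\gamma-1}+1\le C\Lambda$.
\end{proof}

Note that the proof of \eqref{claim} uses only that the closures of $D_1,D_2$ are disjoint. It gives $\rho\ge c\ve$, so the distance bound in (a) is automatic when (b) and (c) hold.

The second lemma selects $\varphi$. As in \cite{SW}, the underlying fact is uniqueness for the Cauchy problem. We combine it with convexity, in the spirit of the duality proof of Runge approximation \cite{Lax}, to get one function that works for all small $\ve$.

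\begin{lemma}\label{data}
There is $\varphi\in C^\infty(\partial\Omega)$ such that, for all $s\in[0,1]$ and all sufficiently small $\ve>0$,
\[
\int_{\partial\Omega}\varphi\,\dn{h_s}\ge c .
\]
\end{lemma}

\begin{proof}
After shortening the paths in $(*)$, we may suppose that they lie in $\Omega\setminus(\overline{D_1^0}\cup\overline{D_2^0})$ except for their endpoints. Let $p_\ell$ be the endpoint on $\partial D_\ell^0$, and let $p_\ell^\ve=F_\ell(p_\ell,\ve)$, which tends to $p_\ell$. For a small fixed $R$ and all small $\ve$, the ball of radius $R$ in $D_\ell$ tangent at $p_\ell^\ve$ has distance at least $R$ from the other conductor and from $\partial\Omega$. Lemma \ref{barrier}, with $A=1/R$, gives
\[
|h_s(x)-h_s(p_\ell^\ve)|\le C|x-p_\ell^\ve|\quad\text{for }x\in\tO .
\]
Fix an interior point $y_\ell$ of the path to $p_\ell$ with $C|y_\ell-p_\ell|<1/4$. Then $h_s(y_1)-h_s(y_2)\ge1/2$ for all small $\ve$.

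Let $W\subset\Omega$ be the union of an open collar of $\partial\Omega$ and thin neighborhoods of the paths from $\partial\Omega$ to $y_1$ and $y_2$. We choose it so that each component meets the collar and $\overline W$ is disjoint from $\overline{D_1^0}\cup\overline{D_2^0}$. Then $W\subset\tO$ for small $\ve$. Let $\mathcal H$ consist of the functions $v\in C(W\cup\partial\Omega)$ which are harmonic in $W$ and satisfy
\[
|v|\le1,\qquad v=0\ \text{ on }\partial\Omega,\qquad v(y_1)-v(y_2)\ge1/2 .
\]
This convex set does not depend on $\ve$, and it contains every $h_s$ when $\ve$ is small. By the interior and boundary Schauder estimates \cite[Chapter 6]{GT} and the Arzel\`a-Ascoli theorem, it is compact under smooth convergence on compact subsets of $W\cup\partial\Omega$. Hence $\mathcal N=\{\partial v/\partial\nu : v\in\mathcal H\}$ is a nonempty compact convex subset of $L^2(\partial\Omega)$ made up of smooth functions.

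Moreover $0\notin\mathcal N$. Indeed, if $v\in\mathcal H$ had $\partial v/\partial\nu=0$, its extension by zero across $\partial\Omega$ would be weakly harmonic, hence real analytic. Then $v$ would vanish on $W$, contradicting $v(y_1)\ne v(y_2)$.

Let $\varphi$ be the element of $\mathcal N$ of least $L^2$ norm. By convexity, $\int_{\partial\Omega}\varphi\,\xi\ge\int_{\partial\Omega}\varphi^2>0$ for every $\xi\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Take $\varphi$ from Lemma \ref{data}. Since $h_0\le0\le h_1$, the affine function $s\mapsto\int_{\partial\Omega}\partial h_s/\partial\nu$ vanishes at some $s\in[0,1]$. Write $h=h_s$ for this value. By the divergence theorem we may define
\[
E:=\int_{\partial D_2}\dn h=-\int_{\partial D_1}\dn h ,
\]
and Green's formula gives $\int_{\tO}|\nabla h|^2=sE-(s-1)E=E$. Extend $h$ by constants to $D_1$ and $D_2$. Applying \eqref{green} with $\psi=h$, and then integrating by parts the other way,
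\[
0=\int_{\tO}\nabla u\cdot\nabla h=\int_{\partial\Omega}\varphi\,\dn h+(C_1-C_2)E .
\]
Lemmas \ref{energy} and \ref{data} now give $\delta\ge c/\Lambda$. Finally, $u$ changes by $\delta$ along the vertical segment over $x'=0$ in $U_1\cap\tO$, whose length is at most $C\ve$. Therefore $\sup_{\tO}|\nabla u|\ge c/(\ve\Lambda)$.
\end{proof}

\section{Examples}\label{examples}

We close with two configurations in $\mathbb R^3$, whose points we write as $(x,y,z)$.

\subsection{A sphere in the hole of a torus}

This example is from \cite{SW}. For $a>A>0$, let $D_1$ be the solid torus $(\sqrt{x^2+y^2}-a)^2+z^2<A^2$, and let $D_2$ be the ball of radius $a-A-\ve$ about the origin. The narrow region surrounds a whole circle, but one box is enough for Theorem \ref{main}. Near $(a-A,0,0)$ the torus and the sphere are graphs $x=g(y,z)$ and $x=f(y,z)$, with
\[
g^2-f^2=\bigl(a-\sqrt{A^2-z^2}\bigr)^2+z^2-(a-A-\ve)^2 .
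\]
So $g-f$ is comparable to $\ve+z^2$. Hence $\gamma=1/2$ and $\sup_{\tO}|\nabla u|\le C/\sqrt\ve$.

\subsection{Contact along two crossing lines}

Lemmas \ref{reduce} and \ref{key} make no use of \eqref{gap}, so they apply to gaps of other shapes. Suppose that (a) holds, and that in some box the two boundaries are graphs over $Q_r$ with $g-f\le C(\ve+x^2y^2)$. For small $\ve$, the part of $Q_r$ where $|xy|<\sqrt\ve$ has area at least $c\sqrt\ve\,|\log\ve|$, and $g-f\le C\ve$ there. The two lemmas give $\delta\le C\sqrt\ve/|\log\ve|$ and
\[
\sup_{\tO}|\nabla u|\le\frac{C}{\sqrt\ve\,|\log\ve|}.
\]

\end{document}
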